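# Separating Menus via an Unbiased Estimate of the Agent's Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a principal who tests proposals from strategic agents, each holding a private prior probability of being null. Shi, Wainwright and Bates characterized the contract menus that lead every agent to choose the test intended for him. We give a simpler proof of their theorem. After rescaling, the outcome of a test is an unbiased estimate of the agent's type, and the reward and cost formulas of the theorem say that the agent is paid an affine function of this estimate. Taking one expectation then yields the construction and its converse together. The proof occupies three short paragraphs and uses neither convex analysis nor any earlier result.

## 1 Introduction

A regulator deciding whether to approve a proposal often knows less about it than its sponsor does. She would like to be lenient with promising proposals and strict with doubtful ones, but every sponsor prefers leniency. Shi, Wainwright and Bates [SWB25] resolve this conflict with a menu in which each test comes with a cost of entry and a reward for approval. Their main theorem describes all menus under which sponsors sort themselves according to their private beliefs. It does so through explicit formulas for the reward and the cost, which are verified by calculation, with a separate argument for the converse.

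For a concrete example, take a test with type I error $1/4$ and power $3/4$. Record $Z=-1/2$ if it approves and $Z=3/2$ if it denies. Then $Z$ has mean one under the null and mean zero under the alternative, so an agent with prior null probability $q$ expects $Z$ to equal $q$. To give this agent utility $3-4q$, the principal need only pay him $3-4Z$. This payment is $-3$ on denial and $5$ on approval, so it is a contract with cost $3$ and reward $8$. She has implemented a prescribed function of $q$ without knowing $q$, which suggests the following question.

> **Question:** *Does this substitution account for every separating menu?*

We show that it does, and that it gives a short proof of the characterization.

### 1.1 Our contributions

- **One argument for both directions.** We prove Theorem 1 of [SWB25] for arbitrary type distributions. The formulas are invertible, so the converse needs no argument of its own.
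- **An identity for the realized payoff.** The formulas are the two coefficients of a supporting line evaluated at an unbiased estimate of the type. This identity replaces the expected-utility calculations of the original proof.
- **Scope of the theorem.** We state two conventions that are implicit in [SWB25], and show that the theorem fails without them.

### 1.2 Related work

We begin with principal–agent testing, which was developed by Tetenov [Tet16], Bates et al. [BJSS22] and Shi et al. [SBW24]. The closest work is [SWB25], to which the model and the theorem are due. Its authors observe that each contract's expected utility is a supporting line of a convex function, and they point out the link with proper scoring rules. More recently, Ramdas [Ram26] constructed truthful menus for a different target, a parameter of the sampling model. We know of no proof of the menu characterization other than the original one.

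The correspondence between truthful reporting and supporting lines is classical, both for scoring rules [McC56, Sav71, GR07] and in mechanism design [Mye81]. Frongillo and Kash [FK21] give a general version for affine scores on arbitrary type spaces. It is also standard in screening problems that participation need only be checked for the worst type [LM02]. We use both ideas, and prove what we need directly.

Finally, our rescaled test outcome is the prevalence estimator of Rogan and Gladen [RG78], applied to a single observation. The same correction appears in learning with noisy labels [NDRT13]. Scoring a forecast against an unbiased proxy or a debiased signal is the idea behind proxy scoring rules [WAUK17] and surrogate scoring rules [LWC20]. Our contribution is to recognize the contracts of [SWB25] as having this form, and to derive their characterization from it.

**Paper organization:** Section 2 sets up the model. Section 3 states the theorem, gives an explicit menu, compares our proof with earlier arguments, and examines the hypotheses. Section 4 is a brief discussion. The proof of the theorem is in Appendix A.1.

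## 2 Mathematical Model

This section recalls the model of [SWB25].

### 2.1 Tests and contracts

A proposal has a hidden state $\theta\in\{\theta_0,\theta_1\}$, where $\theta_0$ is the null. The agent's private *type* is his prior probability $q$ that $\theta=\theta_0$. Let $T\subseteq[0,1]$ be the support of the distribution of types. It is nonempty and closed, so it contains $\bar q:=\sup T$.

An experiment produces a $p$-value $X\in[0,1]$, and we write $\beta_j(\tau):=\mathbb P_{\theta_j}(X\le\tau)$ for $j=0,1$. A *menu* specifies, for each report $p\in T$, a threshold $\tau_p$, a reward $R_p>0$ and a cost $c_p\in\mathbb R$. An agent who reports $p$ pays $c_p$, and receives $R_p$ if $X\le\tau_p$. Set

$$
A_p:=\mathbf 1\{X\le\tau_p\}\qquad\text{and}\qquad \Delta_p:=\beta_1(\tau_p)-\beta_0(\tau_p).
$$

We assume non-trivial power, meaning that $\Delta_p>0$ for all $p\in T$. Writing $\mathbb E_q$ for expectation under the prior of type $q$, the probability of approval is

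$$
\mathbb E_q[A_p]=q\,\beta_0(\tau_p)+(1-q)\,\beta_1(\tau_p)=\beta_1(\tau_p)-q\,\Delta_p. \tag{1}
$$

### 2.2 Utility and separation

Agents are risk-neutral, and can opt out for a payoff of zero. The realized payoff from contract $p$, and its utility to type $q$, are

$$
W_p:=R_pA_p-c_p\qquad\text{and}\qquad \Psi(q;p):=\mathbb E_q[W_p]. \tag{2}
$$

A menu is *separating* if the truth is each type's unique best report and each type is willing to enter:

$$
\Psi(q;q)>\Psi(q;p)\qquad\text{for all distinct }p,q\in T, \tag{3a}
$$

$$
\Psi(q;q)\ge 0\qquad\text{for all }q\in T. \tag{3b}
$$

These are the *incentive compatibility* and *participation* constraints.

### 2.3 The principal's objective

The principal has a *type-optimal threshold* for each type, chosen for instance to minimize a Bayes risk or to maximize power under a false discovery rate (FDR) constraint. An oracle who observed types would use these thresholds directly. Our argument does not depend on how they are chosen, so we treat $(\tau_p)_{p\in T}$ as arbitrary, subject only to $\Delta_p>0$.

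## 3 Main Results

We first state the characterization, and then turn to its interpretation and scope.

### 3.1 Main result: Characterizing separating menus

Consider a function $\mathcal G:T\to\mathbb R$ together with slopes $g=(g_p)_{p\in T}$. We call the pair $(\mathcal G,g)$ *valid* if $g_p<0$ for every $p\in T$, and

$$
\mathcal G(q)>\mathcal G(p)+g_p(q-p)\qquad\text{for all distinct }p,q\in T, \tag{4a}
$$

$$
\mathcal G(\bar q)\ge 0. \tag{4b}
$$

**Theorem 1** ([SWB25, Theorem 1]). *Fix thresholds $(\tau_p)_{p\in T}$ with $\Delta_p>0$.*

*(a) For every valid pair $(\mathcal G,g)$, the rewards and costs*

$$
R_p=-\frac{g_p}{\Delta_p}\qquad\text{and}\qquad c_p=g_p\Big[p-\frac{\beta_1(\tau_p)}{\Delta_p}\Big]-\mathcal G(p) \tag{5}
$$

*define a separating menu.*

*(b) Conversely, every separating menu with these thresholds is given by (5) for a valid pair $(\mathcal G,g)$, and this pair is unique.*

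The proof is given in Appendix A.1.

The formulas (5) are those of [SWB25], with $\beta_0(\tau_p)-\beta_1(\tau_p)$ written as $-\Delta_p$. Their meaning becomes clear in terms of the statistic

$$
Z_p:=\frac{\beta_1(\tau_p)-A_p}{\Delta_p}. \tag{6}
$$

It has mean $q$ for an agent of type $q$, whichever contract he selects. The formulas say that contract $p$ pays $\mathcal G(p)+g_p(Z_p-p)$, which is the supporting line at $p$ evaluated at this estimate of the type.

### 3.2 Matching the oracle

A quadratic choice of $\mathcal G$ gives an explicit menu.

**Corollary 1.** *The rewards $R_p=(3-2p)/\Delta_p$ and costs $c_p=R_p\beta_1(\tau_p)+p^2-2$ define a separating menu. With type-optimal thresholds satisfying $\Delta_p>0$, this menu attains the oracle's statistical performance.*

*Proof.* Take $\mathcal G(q)=(1-q)(2-q)\ge0$ and $g_p=2p-3<0$. The two sides of (4a) differ by $(q-p)^2$, so the pair is valid, and (5) gives the stated menu. By Theorem 1(a), each type enters and receives the same test that the oracle would assign. ∎

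### 3.3 Connection to scoring rules and earlier proofs

If the null indicator $Y=\mathbf 1\{\theta=\theta_0\}$ were observable, the principal could pay the Savage score $\mathcal G(p)+g_p(Y-p)$. The contract (5) replaces $Y$ by $Z_p$. It is therefore the surrogate score of [LWC20], with denial as the noisy signal of the null. Here the error rates of the signal depend on the report. This causes no difficulty, since each contract is corrected using its own rates.

The table compares our argument with the original one [SWB25, Appendices D.1 and D.3].

| Step | Original proof | Present proof |
|---|---|---|
| Formula for expected utility | Conditioning on the state and on the test outcome | Only the approval probability (1) is used |
| $\mathcal G$ is the truthful utility | Back-substitution in the cost formula | Identity (7), with $q=p$ |
| Incentive compatibility | A second rearrangement of the utility | Identity (7) |
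| Participation | Comparison with the worst type | The same comparison |
| Converse | Define $\mathcal G$ and $g$, then verify each condition | No separate argument |

One could instead start from the general theorem of Frongillo and Kash [FK21, Theorem 1]. Its proof builds a convex function on the convex hull of $T$ as a supremum of affine functions. One would then still have to handle strictness, participation, and the translation into rewards and costs. Our proof needs no such extension, since it evaluates $\mathcal G$ only on $T$.

### 3.4 Scope of the hypotheses

We have assumed that $\Delta_p>0$ and $R_p>0$. Neither assumption weakens the original theorem. The standing power assumption of [SWB25] gives $\Delta_p\ge0$, and their formulas divide by $\Delta_p$. Those formulas always produce $R_p>0$, and their proof of the converse uses this sign to conclude that $g_p<0$. Both conventions are in fact needed.

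**Proposition 1.** *Relax the assumptions to $R_p\ge0$ and $\Delta_p\ge0$ for all $p\in T$.*

*(a) If $\Delta_p=0$ for some $p<\bar q$, then no menu with these thresholds is separating.*

*(b) If $\Delta_p>0$ for all $p$, then there is a separating menu with $R_{\bar q}=0$. No valid pair produces this menu.*

The proof is given in Appendix A.2.

Part (a) can occur under FDR control at level $\alpha$. A type $q\le\alpha$ meets the constraint even when always approved, so its optimal threshold is $\tau_q=1$, and then $\Delta_q=0$. This is why Corollary 1 retains the condition on $\Delta_p$.

## 4 Discussion

The characterization of [SWB25] is elementary, and our proof shares with theirs the supporting-line idea and the comparison with the worst type. What we have removed is the algebra connecting contracts to supporting lines, along with the separate treatment of the converse. The test enters only through the existence of an unbiased estimate of the type. In particular, the proof uses neither the uniformity of $X$ under the null nor the monotonicity of the thresholds, and it applies unchanged if different contracts use different experiments.

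The argument does rely on risk neutrality, which lets us take the expectation inside the supporting line. Risk-sensitive agents, as studied in [SBW24], fall outside its scope.

## Appendix A: Proofs

### A.1 Proof of Theorem 1

The equations (5) can be solved uniquely, the first for $g_p$ and then the second for $\mathcal G(p)$, and $R_p>0$ exactly when $g_p<0$. They thus match menus one-to-one with pairs $(\mathcal G,g)$ having negative slopes. Both parts follow once we show that a menu satisfies (3a)–(3b) if and only if its pair satisfies (4a)–(4b).

By (1), the statistic $Z_p=(\beta_1(\tau_p)-A_p)/\Delta_p$ has $\mathbb E_q[Z_p]=q$. By (5), the expression $\mathcal G(p)+g_p(Z_p-p)$ has coefficient $R_p$ on $A_p$ and constant term $-c_p$. Hence

$$
W_p=\mathcal G(p)+g_p(Z_p-p),\qquad\text{and so}\qquad \Psi(q;p)=\mathcal G(p)+g_p(q-p). \tag{7}
$$

In particular $\Psi(q;q)=\mathcal G(q)$. Thus (3a) is precisely (4a), and (3b) says that $\mathcal G\ge0$ on $T$. Given (4a), every $q\in T$ satisfies $\mathcal G(q)\ge\mathcal G(\bar q)+g_{\bar q}(q-\bar q)\ge\mathcal G(\bar q)$, because $g_{\bar q}<0$ and $q\le\bar q$. So $\mathcal G\ge0$ on $T$ if and only if (4b) holds. ∎

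### A.2 Proof of Proposition 1

**Part (a).** By (1) and (2), the utility of any contract $r$ is affine in the type, with slope $-R_r\Delta_r\le0$. For contract $p$ this slope is zero. Incentive compatibility would therefore give

$$
\Psi(p;p)>\Psi(p;\bar q)\ge\Psi(\bar q;\bar q)>\Psi(\bar q;p)=\Psi(p;p),
$$

which is impossible.

**Part (b).** Apply (5) with $\mathcal G(q)=(\bar q-q)^2$ and $g_p=-2(\bar q-p)$. All rewards are nonnegative, and $R_{\bar q}=0$. Identity (7) does not depend on the sign of $g_p$, and it gives $\Psi(q;p)=(\bar q-q)^2-(q-p)^2$. Hence (3a) and (3b) hold. A valid pair has $g_{\bar q}<0$ and so yields $R_{\bar q}>0$, which means that it cannot produce this menu. ∎
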